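\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rot}{\nabla\times}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Relative Accuracy of the Polarization Tensor Formula\\ for Electromagnetic Induction Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The magnetic field induced by a small conductive inclusion is usually approximated by a dipole whose moment is given by a polarization tensor. We prove that the error is bounded by the norm of that tensor times the diameter of the inclusion, for every frequency, conductivity and permeability. The constant is universal for convex inclusions, and it is uniform over a class that also contains arbitrarily thin shells and pipes. On this class we determine the norm of the tensor up to a constant factor. For a Lipschitz inclusion of any topology with relative permeability at least $1/2$, we prove a relative estimate for the imaginary part of the data alone. Counterexamples show that neither of the two geometric conditions defining the class can be dropped.
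\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35B30, 35Q61}

\section{Introduction}

Metal detectors locate and classify a hidden object by fitting a dipole to the measured magnetic field. Ammari, Chen, Chen, Garnier and Volkov \cite[Theorem 3.2]{ACCGV} justified this model for a smooth inclusion $z+\alpha B$. In the rank two form due to Ledger and Lionheart \cite{LL15}, their result reads
\begin{equation}\label{formula}
H_\alpha(x)-H_0(x)=D^2_xG(x,z)\,\cM H_0(z)+R(x),\qquad R(x)=O(\alpha^4).
\end{equation}
Here $G(x,y)=1/(4\pi|x-y|)$, and $\cM=O(\alpha^3)$ is the magnetic polarizability tensor. The relative permeability $\mu$ and the induction number $\nu=\omega\mu_0\sigma_*\alpha^2$ are taken to be of order one, and the constant depends on $B$.

Formula \eqref{formula} has since been extended to all orders in $\alpha$ \cite{LL18,LL22}, to multiple and inhomogeneous objects \cite{LLA}, and to a regime with displacement currents \cite{LL23}. The dependence of $\cM$ on the frequency is analyzed in \cite{LL20}, and high-contrast a priori estimates for Maxwell's equations are given in \cite{CDP,Peron}. For the scalar conductivity equation, there are expansions that are uniform in the contrast \cite{NV}, and expansions for general shapes with a remainder that is small compared with the volume \cite{CV}.

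The remainder bounds in the eddy current expansions above are absolute. Such a bound, even with a uniform constant, does not show that the dipole term is the leading one. For a non-magnetic needle of aspect ratio $b$ with $\nu=1$, for instance, $\cM$ has size $\alpha^3b^4$. Moreover, magnetization and eddy currents contribute to $\cM$ with opposite signs, and they may cancel. Finally, the imaging method of \cite{ACCGV} uses only the imaginary part of the data, which tends to zero at both low and high frequencies.

In this paper we replace $R=O(\alpha^4)$ by
\[
R=O(\alpha\|\cM\|)\qquad\text{for all }\mu>0,\ \nu>0 .
\]
One constant serves for all convex inclusions, however flat or elongated. More generally, the constant depends on a single geometric parameter, which also stays bounded for thin shells, for pipes, and for all linear images of a given Lipschitz domain. We obtain an explicit formula for the order of magnitude of $\|\cM\|$ in the same generality. For a fixed Lipschitz shape and $\mu\ge1/2$ we also prove $\im R=O(\alpha\|\im\cM\|)$, and we find the order of all three eigenvalues of $\im\cM$. We are not aware of earlier estimates of this kind.

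The main step is to exclude cancellation. We show that the modulus of the response at a real frequency dominates the response at every imaginary frequency of comparable size. At imaginary frequencies there are two complementary minimum principles. Explicit test fields then show that changing the frequency by a bounded factor makes one of the two competing effects prevail.

Section 2 sets up the model and the class of shapes. The main results, Theorems \ref{T1} and \ref{T2}, are proved in Section 3, and Section 4 applies them to MUSIC-type localization. Section 5 shows that the relative estimate is false for arbitrary shapes. Section 6 states what remains open.

\section{Eddy Current Equations}

Let $B\subset\RR^3$ be a bounded open set containing the origin, and put $B^c=\RR^3\setminus B$ and $B_\alpha=z+\alpha B$. The coefficients $(\mu_\alpha,\sigma_\alpha)$ equal positive constants $(\mu_*,\sigma_*)$ in $B_\alpha$, and $(\mu_0,0)$ elsewhere. The fields decay at infinity and satisfy
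\begin{equation}\label{eddy}
\rot E_\alpha=\ii\omega\mu_\alpha H_\alpha,\qquad \rot H_\alpha=\sigma_\alpha E_\alpha+J_0\qquad\text{in }\RR^3 .
\end{equation}
We write $(E_0,H_0)$ for the fields without the inclusion, and set
\[
\mu=\mu_*/\mu_0,\qquad \nu=\omega\mu_0\sigma_*\alpha^2,\qquad \varrho=\diam B_\alpha,\qquad U_\alpha=\{y:|y-z|\le3\varrho\}.
\]
The source $J_0$ is divergence free, with compact support disjoint from $U_\alpha$. Point dipoles are allowed.

We work in the variable $\xi=(y-z)/\alpha$. Let $U$ be a ball of radius $2\diam B$ centered at a point of $B$. An \emph{incident field} is a field $F=\nabla u$ with $u$ harmonic near $\overline U$. We write $\|F\|=\sup_U|F|$, and $A$ denotes a smooth vector potential of $F$.

Let $X$ be the closure of $\{(\rot v,v|_B):v\in C_c^\infty(\RR^3)^3\}$ in $L^2(\RR^3)^3\times L^2(B)^3$. We denote its elements simply by $v$. By truncation and mollification, every $v$ with $\rot v\in L^2$ and $v/(1+|\xi|)\in L^2$ defines an element of $X$. For $s\neq0$ with $\re s\ge0$, the Lax--Milgram lemma gives a unique $w_s\in X$ such that $a_s=A+w_s$ satisfies
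\begin{equation}\label{weak}
\int_{\RR^3}\rot w_s\cdot\rot v+(\mu^{-1}-1)\int_B\rot a_s\cdot\rot v+s\int_Ba_s\cdot v=0\qquad\forall v\in X.
\end{equation}
All dot products are bilinear. Neither $\rot w_s$ nor $a_s|_B$ depends on the choice of $A$. Problem \eqref{eddy} corresponds to
\[
s=-\ii\nu,\qquad F(\xi)=H_0(z+\alpha\xi),\qquad E_\alpha-E_0=\ii\omega\mu_0\alpha\,w_s .
\]
For smooth $B$ this gives the magnetic field of \cite{ACCGV}. For rough $B$ we take \eqref{weak} as the meaning of \eqref{eddy}.

For a second incident field $F'=\rot A'$, define the response form
\begin{equation}\label{defT}
T_s(F,F')=(1-\mu^{-1})\int_B\rot a_s\cdot F'-s\int_Ba_s\cdot A' .
\end{equation}
Let primes mark the solutions associated with $F'$. Taking $v=w'_t$ in \eqref{weak} gives
\[
-T_s(F,F')=\int_{\RR^3}\rot w_s\cdot\rot w_t'+(\mu^{-1}-1)\int_B\rot a_s\cdot\rot a'_t+s\int_Ba_s\cdot a'_t .
\]
Hence $T_s$ is symmetric, it does not depend on the potentials, and
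\begin{equation}\label{recip}
T_s(F,F')-T_t(F,F')=(t-s)\int_Ba_s\cdot a_t' .
\end{equation}
The tensor in \eqref{formula} is $\cM_{ij}=\alpha^3T_{-\ii\nu}(e_i,e_j)$. Indeed, for $A=\frac12e_i\times\xi$ the field $2w_{-\ii\nu}$ is the corrector $\theta_i$ of \cite{ACCGV}, and \eqref{defT} is the expression in \cite{LL15}. From now on, $R$ is defined by the first equality in \eqref{formula}.

We now describe the shapes. Put $d(\xi)=\dist(\xi,B^c)$ and $\xi'=(\xi_2,\xi_3)$.

\begin{definition}\label{class}
Let $\Lambda\ge1$ and $0<h\le b\le1$. We write $B\in\cS(\Lambda;b,h)$ if, after a rigid motion, there is a $\Lambda$-Lipschitz function $\gamma:\RR^2\to\RR$ with $\gamma(0)=0$ such that
\begin{gather}
\{|\xi_1|<1,\ |\xi_2|<b,\ |\xi_3-\gamma(\xi_1,\xi_2)|<h\}\subset B\subset\{|\xi_1|<\Lambda,\ |\xi'|<\Lambda b\},\label{G1}\\
|\{\xi\in B:d(\xi)<t\}|\le\Lambda b\min(t,h)\qquad\text{for all }t>0.\label{G2}
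\end{gather}
\end{definition}

Thus $B$ contains a possibly curved plate of comparable length, width, volume and surface area. No smoothness or topological condition is imposed. The unit length in \eqref{G1} only fixes the choice of $\alpha$. Up to dilation, the class contains the following families.

\begin{itemize}
\item \emph{All bounded open convex sets, with $\Lambda=1200$.} By John's theorem \cite{John}, such a set lies between an ellipsoid and its concentric dilate by $3$. It therefore lies between a box with half-sides $1,b,h$ and its dilate by $3\sqrt3$. For a convex set, the left side of \eqref{G2} is at most $\min(t|\partial B|,|B|)$, and both area and volume increase under inclusion.
\item \emph{All invertible linear images of a bounded Lipschitz open set $B_0$, with $\Lambda=\Lambda(B_0)$.} We may assume that $B_0$ contains the ball $\{|\xi|<\sqrt3\}$ and, after rotations, that the map is $\mathrm{diag}(1,b,h)$. The preimage of $\{\xi\in B:d(\xi)<t\}$ lies within $t/h$ of $\partial B_0$, which gives \eqref{G2}.
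\item \emph{Thin shells} around a fixed smooth closed surface, and \emph{circular pipes} whose length exceeds their radius. Here $\Lambda$ is independent of the wall thickness and of the length of the pipe.
\end{itemize}

\section{Derivation of the Relative Asymptotic Formulas}

We write $T_s[F]=T_s(F,\overline F)$ and $L_s[F]=|s|\,\|a_s\|^2_{L^2(B)}$. The notation $x\lesssim y$ means $x\le Cy$, and $x\asymp y$ means $x\lesssim y\lesssim x$. In this section the positive constants $c,C$ never depend on the material parameters or on $\alpha$.

\subsection{Energy Estimates}

The first lemma compares the physical problem with the problem for real $s=\tau>0$. It holds for every $B$. The identity for the imaginary part is the usual power balance, see \cite{LL20}.

\begin{lem}\label{L1}
Let $K\ge1$ and $\nu/K\le\tau\le K\nu$. With constants depending only on $K$,
\begin{equation}\label{cmp1}
\im T_{-\ii\nu}[F]=L_{-\ii\nu}[F]\asymp L_\tau[F],\qquad |T_\tau[F]|\lesssim|T_{-\ii\nu}[F]| .
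\end{equation}
Moreover,
\begin{equation}\label{cmp2}
L_\nu[F]\le3\,(T_\nu[F]-T_{2\nu}[F]),\qquad |T_{-\ii\nu}[F]|\lesssim|T_\nu[F]|+|T_{2\nu}[F]| .
\end{equation}
\end{lem}

\begin{proof}
The solution for $(\overline F,\bar t)$ is $\overline{a_t}$. Hence $T_{\bar s}[F]=\overline{T_s[F]}$, and \eqref{recip} becomes
\begin{equation}\label{recip2}
T_s[F]-T_{\bar t}[F]=(\bar t-s)\int_Ba_s\cdot\overline{a_t}.
\end{equation}
The choice $s=t=-\ii\nu$ gives the equality in \eqref{cmp1}. Next, subtract the equations \eqref{weak} for $s$ and $t$, and test with $\overline{w_s-w_t}$. This shows that
\begin{equation}\label{mono}
\int_B(sa_s-ta_t)\cdot\overline{(a_s-a_t)}\quad\text{is real and nonpositive.}
\end{equation}
Take $s=-\ii\nu$ and $t=\tau$, multiply by $e^{\ii\pi/4}$, and take real parts. With norms in $L^2(B)$, we get
\[
\nu\|a_s\|^2+\tau\|a_t\|^2\le\sqrt2\,(\nu+\tau)\|a_s\|\,\|a_t\| .
\]
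So $\|a_s\|\asymp\|a_t\|$. By \eqref{recip2},
\begin{equation}\label{close}
|T_{-\ii\nu}[F]-T_\tau[F]|\lesssim L_\tau[F]\asymp\im T_{-\ii\nu}[F],
\end{equation}
which completes \eqref{cmp1}. For $s=\nu$ and $t=2\nu$, \eqref{mono} gives $\|a_\nu\|^2\le3\re\int_Ba_\nu\cdot\overline{a_{2\nu}}$. By \eqref{recip2} this is the first inequality in \eqref{cmp2}. The second then follows from \eqref{close}.
\end{proof}

For $\tau>0$ the form $T_\tau$ is real on real fields, and $T_\tau[F]=T_\tau[\re F]+T_\tau[\im F]$. In the remaining lemmas of this subsection all fields are real. We call $p$ \emph{admissible} if $p,\rot p\in L^2(\RR^3)^3$ and $\rot p=0$ a.e.\ in $B^c$. For $v\in X$ and admissible $p$, set
\begin{align*}
I(v)&=\int_{\RR^3}|\rot v|^2+(\mu^{-1}-1)\int_B|F+\rot v|^2+\tau\int_B|A+v|^2,\\
J(p)&=\int_{\RR^3}|p|^2+(\mu-1)\int_B|F+p|^2+2\int_BA\cdot\rot p+\tau^{-1}\int_B|\rot p|^2 .
\end{align*}
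If $p$ has compact support in a region where $A$ is defined, then $\int_BA\cdot\rot p=\int F\cdot p$. With $\cE(a)=\int_B(\mu^{-1}|\rot a|^2+\tau|a|^2)$, we also have
\begin{equation}\label{Ialt}
I(v)=\int_{B^c}|\rot v|^2-\int_B\big(|F|^2+2F\cdot\rot v\big)+\cE(A+v).
\end{equation}
The next lemma is a version of the hypercircle identity of Prager and Synge \cite{PS}.

\begin{lem}\label{L2}
We have $-I(v)\le T_\tau[F]\le J(p)$. More precisely,
\begin{align}
I(v)+T_\tau[F]&=\int_{B^c}|\rot(v-w_\tau)|^2+\cE(v-w_\tau),\label{id1}\\
I(v)+J(p)&=\int_{B^c}|\rot v-p|^2+\frac1\mu\int_B|F+\rot v-\mu(F+p)|^2+\tau\int_B\Big|A+v+\frac{\rot p}\tau\Big|^2.\label{id2}
\end{align}
\end{lem}

\begin{proof}
Equation \eqref{weak} is the Euler equation of the quadratic functional $I$, and $I(w_\tau)=-T_\tau[F]$. This gives \eqref{id1}. For \eqref{id2}, expand the squares and use $\int_{\RR^3}p\cdot\rot v=\int_Bv\cdot\rot p$. The inequality $T_\tau[F]\le J(p)$ follows from \eqref{id2} with $v=w_\tau$.
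\end{proof}

We shall use the scaled skin depth, the scaled surface impedance, and a family of cutoffs:
\[
\delta=(\mu\tau)^{-1/2},\qquad \eta=\sqrt{\mu/\tau}=\mu\delta=(\tau\delta)^{-1},\qquad \psi_t=\min(1,d/t).
\]
Both $\psi_t$ and $\nabla\psi_t$ vanish a.e.\ in $B^c$. For $\mu\ge1$, let $\ell=\log(e/b)$ and
\begin{equation}\label{PQ}
P(\tau)=\min\Big\{(\mu-1)hb,\ b\sqrt{\mu/\tau},\ \frac1\ell\Big\},\qquad
Q(\tau)=\min\Big\{\tau hb^3,\ b^3\sqrt{\tau/\mu},\ b^2\Big\}.
\end{equation}
These measure the effects of magnetization and of eddy currents, respectively. Note that $b^2\le1/\ell$.

\begin{lem}\label{L3}
Let $B\in\cS(\Lambda;b,h)$, $\mu\ge1$ and $\|F\|\le1$. In the coordinates of Definition \ref{class}, and with constants depending only on $\Lambda$,
\begin{equation}\label{three}
-CQ\le T_\tau[F]\le CP,\qquad -T_\tau[e_3]\ge cQ-CP,\qquad T_\tau[e_1]\ge cP-CQ .
\end{equation}
\end{lem}

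\begin{proof}
Center $U$ at the origin of these coordinates. Put
\[
y=\xi_3-\gamma(\xi_1,\xi_2),\qquad \Pi=\{|\xi_1|<1/2,\ |\xi_2|<b/2,\ |y|<h/2\}.
\]
The change of variables $\xi\mapsto(\xi_1,\xi_2,y)$ preserves volume, and $|B|\asymp bh$. We use the potential
\[
A(\xi)=\int_0^1\big(\xi_3F_2-\xi_2F_3,\ -t\xi_3F_1,\ t\xi_2F_1\big)\,dt,
\]
where $F$ is evaluated at $(\xi_1,t\xi')$. This is the Poincar\'e formula for the retraction onto the $\xi_1$-axis. It gives $\rot A=F$ and $|A|\le2|\xi'|$.

If $\delta\ge h$, the second entry of each minimum in \eqref{PQ} is at least the first, so it can be ignored. If $\delta<h$, put $\psi=\psi_{\delta/(4\Lambda)}$ and $\Sigma=\{\xi\in B:\psi<1\}$. Then $\psi=1$ on $\Pi$, $|\Sigma|\lesssim b\delta$, and $|\nabla\psi|\lesssim\delta^{-1}1_\Sigma$ a.e.

\emph{Step 1: the first estimate.} We have $J(0)\lesssim(\mu-1)hb$. Next, normalize $u(0)=0$ and let
\[
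\zeta=(1-\dist(\xi,B))_+\min\big\{1,\ \ell^{-1}\log_+(e\Lambda/|\xi'|)\big\}.
\]
Then $\zeta=1$ on $B$, so $J(-\nabla(\zeta u))=\int|\nabla(\zeta u)|^2\lesssim1/\ell$. If $\delta<h$, then
\[
J(-\psi F)\le\int(\psi^2-2\psi)|F|^2+C|\Sigma|\big(\mu+\tau^{-1}\delta^{-2}\big)\le C\eta b .
\]
Lemma \ref{L2} now gives $T_\tau[F]\le CP$. In the other direction, for every $\mu>0$,
\begin{equation}\label{Iup}
I(0)\le C\tau hb^3+C(\mu^{-1}-1)_+hb,\qquad I\big(-(1-\dist(\xi,B)/b)_+A\big)\le Cb^2 .
\end{equation}
If $\delta<h$, then $\int_BF\cdot\rot(\psi A)=0$, and \eqref{Ialt} yields
\[
I(-\psi A)\le\cE((1-\psi)A)\lesssim b\delta\,(\mu^{-1}\delta^{-2}+\tau)\,b^2=2b^3/\eta .
\]
Hence $T_\tau[F]\ge-CQ$.

\emph{Step 2: a current circulating in the plate.} Let $F=e_3$. Fix $f\in C_c^\infty(-\frac12,\frac12)$ with $0\le f\le1$ and $f=1$ on $[-\frac14,\frac14]$, and let $m=\int f\ge\frac12$. Define
\[
\phi=b\,f(\xi_1)f(\xi_2/b)f(y/(2b)),\qquad S=\max\{-1,\min\{1,2y/h\}\},\qquad p_0=S\nabla\phi .
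\]
The field $\rot p_0=\nabla S\times\nabla\phi$ is supported in $\overline\Pi$. Also
\[
|p_0|\lesssim1,\qquad\int|p_0|^2\lesssim b^2,\qquad\int|\rot p_0|^2\lesssim b/h,\qquad\int e_3\cdot p_0=-\int\phi\,\partial_3S=-2m^2b^2 .
\]
For $0\le\theta\le1$ and every $\mu>0$, it follows that
\[
J(\theta p_0)\le-\theta b^2+C\theta^2\big(b^2+b/(\tau h)\big)+C(\mu-1)_+hb .
\]
Choosing $\theta=c\min(1,\tau hb)$ gives
\begin{equation}\label{loop}
-T_\tau[e_3]\ge c\min(b^2,\tau hb^3)-C(\mu-1)_+hb .
\end{equation}
If $\delta<h$, we may instead take $p=(1-\psi)(e_3+\theta p_0)-e_3$. Then $\rot p=-\nabla\psi\times(e_3+\theta p_0)$, and
\[
|p|^2+2e_3\cdot p=|e_3+p|^2-1\le\theta^2|p_0|^2+2\theta e_3\cdot p_0 .
\]
Thus $J(p)\le-\theta b^2+C\theta^2b^2+C\eta b$, and so $-T_\tau[e_3]\ge cb^2-C\eta b$. These two bounds prove the second estimate in \eqref{three} unless $P=1/\ell$. In that case $Q\le P$, and the estimate follows from Step 1.

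\emph{Step 3: a magnetic flux running along the plate.} Let $F=e_1$. If $Q=b^2$, then $\eta\le b$, so $P\le Q$ and Step 1 again suffices. We may therefore assume that $Q=\tau b^3\min(h,\delta)$.

Let $(\Omega_2,\Omega_3)$ be the Biot--Savart field, in the $(\xi_2,y)$-plane, of $g=f(\xi_2/b)f(y/h)/(bh)$. Thus $\partial_2\Omega_3-\partial_y\Omega_2=g$. This field is an average of Cauchy integrals of $f(\cdot/b)/b$ along horizontal lines. The Cauchy integral of $f$ is bounded and decays like the inverse distance, so $|\Omega|\lesssim(b+|\xi_2|+|y|)^{-1}$. Let $\chi(\xi_2,y)$ be a smooth cutoff, depending only on $\Lambda$, that equals $1$ on $B$. Set
\[
v_0=f(\xi_1)\,\chi\,(\Omega_2e_2+\Omega_3\nabla y),\qquad\text{so that}\qquad\rot v_0=f(\xi_1)\,g\,e_2\times\nabla y+k,
\]
where $k=\nabla(f\chi)\times(\Omega_2e_2+\Omega_3\nabla y)$. The first term of $\rot v_0$ is supported in $\Pi$, and $k\cdot e_1=0$ on $B$. Therefore
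\[
|v_0|+|k|\lesssim1/b,\qquad\int|k|^2\lesssim\ell,\qquad\int_Be_1\cdot\rot v_0=m^3 .
\]

If $\delta\ge h$, then $\tau h/b\le1/(\mu bh)$. For $\theta\ge0$ we get
\[
I(\theta v_0)\le C\theta^2\Big(\ell+\frac1{\mu bh}\Big)-(1-\mu^{-1})\big(2m^3\theta+|B|\big)+C\tau hb^3 .
\]
Optimizing in $\theta$ gives
\[
T_\tau[e_1]\ge(1-\mu^{-1})|B|+c(1-\mu^{-1})^2\min(1/\ell,\mu bh)-CQ .
\]
The first term is at least $cP$ when $\mu\le2$, and the second is at least $cP$ when $\mu\ge2$.

If $\delta<h$, take $v=\theta v_0-\psi(A+\theta v_0)$. Then $\rot v=\theta k$ a.e.\ in $B^c$, and $\int_Be_1\cdot\rot v=m^3\theta$. The field $A+v$ vanishes in $B\setminus\Sigma$. On $\Sigma$, which is disjoint from $\Pi$, we have $|A+v|+\delta|\rot(A+v)|\lesssim b+\theta/b$. By \eqref{Ialt},
\[
I(v)\le C\theta^2\Big(\ell+\frac1{\eta b}\Big)-2m^3\theta+Cb^3/\eta .
\]
Hence $T_\tau[e_1]\ge c\min(1/\ell,\eta b)-CQ\ge cP-CQ$.
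\end{proof}

We can now determine the size of the physical response. Define
\begin{equation}\label{defN}
\cN=\begin{cases}P(\nu)+Q(\nu),&\mu\ge1,\\ \min\{b^2,\ (\mu^{-1}-1)hb+\nu hb^3\},&0<\mu<1.\end{cases}
\end{equation}

\begin{prop}\label{P1}
Let $B\in\cS(\Lambda;b,h)$ and $\mu,\nu>0$. With constants depending only on $\Lambda$,
\begin{equation}\label{size}
|T_{-\ii\nu}(F,F')|\le C\cN\|F\|\,\|F'\|,\qquad\max_{i=1,3}|T_{-\ii\nu}[e_i]|\ge c\,\cN .
\end{equation}
Furthermore, $|\bar e\cdot\cM e|\ge c(\Lambda,h)\|\cM\|\,|e|^2$ for all $e\in\mathbb C^3$.
\end{prop}

\begin{proof}
For real $F$ and $\tau\in\{\nu,2\nu\}$ we have $|T_\tau[F]|\lesssim\cN\|F\|^2$. For $\mu\ge1$ this is Lemma \ref{L3}. For $\mu<1$ it follows from \eqref{Iup} and $J(0)\le0$. The upper bound in \eqref{size} follows by \eqref{cmp2} and polarization.

By \eqref{cmp1}, for the lower bound it suffices to find $\tau\asymp\nu$ such that
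\begin{equation}\label{alt}
T_\tau[e_1]\ge c\,\cN\qquad\text{or}\qquad-T_\tau[e_3]\ge c\,\cN .
\end{equation}

Let $\mu\ge1$. Write $Q=\min(\tilde Q,b^2)$, where $\tilde Q$ is the minimum of the first two entries. Then $P$ is nonincreasing, $P\tilde Q\le b^4$, and $\tilde Q(K\tau)\ge K^{1/2}\tilde Q(\tau)$ for $K\ge1$. Fix a large $K=K(\Lambda)$.

Suppose that $P(\nu)\ge Q(\nu)$. Then $P\tilde Q\le b^4$ forces $\tilde Q(\nu)\le b^2$. For $\tau=\nu/K$ we obtain $Q(\tau)\le K^{-1/2}P(\nu)$ and $P(\tau)\ge P(\nu)$. So \eqref{three} gives the first alternative in \eqref{alt}.

Suppose that $P(\nu)<Q(\nu)$, and take $\tau=K^2\nu$. If $\tilde Q(K\nu)\le b^2$, then $Q(\tau)\ge K^{1/2}Q(\nu)\ge K^{1/2}P(\tau)$. If $\tilde Q(K\nu)>b^2$, then $Q(\tau)=b^2$ and $P(\tau)\le b^4/\tilde Q(\tau)\le K^{-1/2}b^2$. In both cases \eqref{three} gives $-T_\tau[e_3]\ge cQ(\tau)\ge cQ(\nu)$, which is the second alternative.

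Now let $\mu<1$ and $\tau=\nu$. With $S,\phi,\Pi$ as in Lemma \ref{L3}, take $p=\theta\nabla(S\phi)$ with $\theta\ge0$. Then
\[
J(p)\le\int|p|^2-(1-\mu)\int_\Pi|e_3+p|^2\le C\theta^2\big(b^2+\mu b^3/h\big)-(1-\mu)(\theta b^2+bh).
\]
Therefore
\[
-T_\tau[e_3]\ge(1-\mu)bh+c(1-\mu)^2\min(b^2,bh/\mu)\ge c\min\{b^2,(\mu^{-1}-1)hb\}.
\]
Together with \eqref{loop}, this gives the second alternative.

For the last assertion, note that $B$ contains a ball of radius $h/(2\Lambda)$. After a dilation, which only changes the choice of $\alpha$, we have $B\in\cS(\Lambda';1,1)$ for \emph{every} orientation of the axes, with $\Lambda'=\Lambda'(\Lambda,h)$. The number $\tau$ and the alternative selected above do not depend on the orientation. So one of the forms $\pm T_\tau[e]$ is at least $c\,\cN|e|^2$ for all real $e$, where $\cN$ refers to the new normalization. The same then holds for complex $e$. We conclude by \eqref{cmp1} and the upper bound in \eqref{size}.
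\end{proof}

The imaginary part of the response is governed by $L_\tau$, which we estimate next.

\begin{lem}\label{L4}
Let $B$ be a bounded Lipschitz open set, let $\mu\ge1/2$, and put
\[
\kappa(\tau)=\min\big\{\tau,\ \sqrt{\tau/\mu},\ \sqrt{\mu/\tau}\big\}.
\]
With constants depending only on $B$, we have $L_\tau[F]\lesssim\kappa(\tau)\|F\|^2$, and $L_\tau[e]\gtrsim\kappa(\tau)$ for every real unit vector $e$.
\end{lem}

\begin{proof}
If $\delta\le1$, then $\kappa=\min(\eta,1/\eta)$. If $\delta\ge1$, then $\tau\le2$ and $\kappa\asymp\tau$. Let $\|F\|\le1$, and write $w=w_\tau$ and $a=a_\tau$. In the rest of the proof, norms without a subscript are taken in $L^2(B)$.

\emph{Step 1: comparison with an $H^1$ field.} Let $\zeta\in C_c^\infty(U)$ equal $1$ near $\overline B$. For $v\in X$ we have $\int_BF\cdot\rot v=-\int_{B^c}\nabla(\zeta u)\cdot\rot v$. So \eqref{Ialt} and $I(w)\le I(-\zeta A)\le C$ give $\|\rot w\|_{L^2(B^c)}\lesssim1$. By the minimality of $w$, \eqref{Ialt} also shows that
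\begin{equation}\label{inner}
\cE(a)\le\cE(A+v)\qquad\text{whenever }\rot v=\rot w\text{ a.e.\ in }B^c .
\end{equation}
Let $\beta$ equal $\rot w$ in $B^c$, and in $B$ let it be the orthogonal projection of $\rot w$ onto $\nabla H^1(B)$. Then $\beta$ is divergence free in $\RR^3$. Any $\chi\in H^1(B)$ with zero mean on each component has an extension with $\|\chi\|_{H^1(\RR^3)}\lesssim\|\nabla\chi\|$. Since $\int_B\beta\cdot\nabla\chi=-\int_{B^c}\rot w\cdot\nabla\chi$, we get $\|\beta\|_{L^2(\RR^3)}\lesssim1$.

The divergence-free potential $v$ of $\beta$ satisfies $\|\nabla v\|_{L^2(\RR^3)}\lesssim1$, and it lies in $X$ by Hardy's inequality. Thus $g=A+v$ is bounded in $H^1(B)$, and $\int_{B\cap\{d<t\}}|g|^2\lesssim t$. If $\delta\le1$, we apply \eqref{inner} to $v-\psi_\delta g$ and obtain
\[
\cE(a)\le\cE((1-\psi_\delta)g)\lesssim(\mu\delta)^{-1}+\tau\delta=2/\eta .
\]
If $\delta\ge1$, then $\cE(a)\le\cE(g)\lesssim1/\mu$, so $\|\rot a\|\lesssim1$. We may then repeat the argument with $\beta=\rot w$ in all of $\RR^3$. The curl terms in \eqref{inner} cancel, and we get $\|a\|\lesssim1$.

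\emph{Step 2: comparison with a perfect conductor.} Let $\delta\le1$. Let $v^\infty$ minimize $\int_{\RR^3}|\rot v|^2$ among all $v\in X$ with $v=-A$ in $B$. The field $W=F+\rot v^\infty$ is bounded in $L^2(U)$. It is divergence free in $U$, zero in $B$, and curl free in $U\setminus\overline B$.

We bound $W$ near $\partial B$ by a domain variation, in the spirit of Savar\'e \cite{Savare}. In a coordinate cylinder $Z$ around a boundary point, the exterior is $Z^+=Z\cap\{\xi_3>\gamma(\xi_1,\xi_2)\}$ for a Lipschitz function $\gamma$. There $W=\nabla\phi$, and $\phi$ minimizes the Dirichlet integral on $Z^+$ among functions that agree with it near $\partial Z$. Let $\Phi(\xi)=\xi+t\chi(\xi)e_3$, where $0\le\chi\in C_c^\infty(Z)$ equals $1$ on a smaller cylinder $Z'$. For small $t>0$, the map $\Phi$ sends $Z^+$ into itself. Hence
\[
\int_{Z^+}|\nabla\phi|^2\le\int_{Z^+}|\nabla(\phi\circ\Phi)|^2\le(1+Ct)\int_{\Phi(Z^+)}|\nabla\phi|^2 .
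\]
It follows that the integral of $|W|^2$ over $Z'\cap\{\gamma<\xi_3<\gamma+t\}$ is $O(t)$. For larger $t$ this bound is trivial.

Extend each local potential $\phi_j$ into $B$ by the reflection $\xi_3\mapsto2\gamma-\xi_3$. Choose finitely many smooth cutoffs $\chi_j$, with small supports in the smaller cylinders, whose sum is $1$ near $\partial B$. Let $\tilde W=\sum\chi_j\nabla\phi_j$ in $B$ and $\tilde W=W$ in $U\setminus B$. Near $\partial B$ the first formula holds on both sides. So $\rot\tilde W$ is bounded in $L^2(U)$ and vanishes outside $B$. Also $\int_{B\cap\{d<t\}}|\tilde W|^2\lesssim t$.

Let $p=(1-\psi_\delta)\tilde W-F$ in $B$ and $p=\rot v^\infty$ in $B^c$. This field is admissible, and Lemma \ref{L2} gives
\begin{equation}\label{pec}
\cE(a)\le I(v^\infty)+T_\tau[F]\le I(v^\infty)+J(p)=\mu\|F+p\|^2+\tau^{-1}\|\rot p\|^2\lesssim\eta .
\end{equation}
Steps 1 and 2 prove the upper bound. They also show that $\cE(a)\lesssim\kappa$ when $\delta\le1$.

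\emph{Step 3: the lower bound.} Let $F=e$. Fix $\chi\in C_c^\infty(B)$ with $\int\chi=1$, and let $v=\rot(G*(\chi e))$. Since $\rot v-\chi e$ is a gradient, \eqref{weak} becomes
\begin{equation}\label{one}
1=\int_Ba\cdot\rot(\chi e)+(\mu^{-1}-1)\int_B\rot a\cdot\rot v+\tau\int_Ba\cdot v .
\end{equation}
For $0<t\le1$, split $\rot v=(1-\psi_t)\rot v+\psi_t\rot v$ and integrate the second part by parts. Since $|\mu^{-1}-1|\le1$, the first two terms on the right of \eqref{one} are bounded by
\[
C\big(t^{1/2}\|\rot a\|+t^{-1/2}\|a\|\big).
\]
If $\delta\ge1$, then $\|\rot a\|\lesssim1$ and the third term is $O(\|a\|)$. A small fixed $t$ gives $\|a\|\gtrsim1$, as required.

Let $\delta\le1$. For any $t'>0$, testing \eqref{weak} with $\psi_{t'}v$ gives $\tau\int_Ba\cdot\psi_{t'}v=-\mu^{-1}\int_B\rot a\cdot\rot(\psi_{t'}v)$. So the third term is bounded by
\[
C\big(\mu^{-1}(t')^{-1/2}\|\rot a\|+\tau(t')^{1/2}\|a\|\big).
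\]
Take $t=\varepsilon\delta$ and $t'=\delta/\varepsilon$ with $0<\varepsilon\le1$. Then
\[
1\lesssim(\eta^{1/2}+\eta^{-1/2})\big(\varepsilon^{1/2}\cE(a)^{1/2}+\varepsilon^{-1/2}L_\tau[e]^{1/2}\big).
\]
The first factor is at most $2\kappa^{-1/2}$, and $\cE(a)\lesssim\kappa$. A small fixed $\varepsilon$ therefore gives $L_\tau[e]\gtrsim\kappa$.
\end{proof}

\subsection{Integral Representation Formula}

The following variant of \cite[Lemma 3.4]{ACCGV} needs no boundary regularity.

\begin{lem}\label{L5}
Let $|x-z|\ge4\varrho$ and $q\in\RR^3$. Put $F(\xi)=H_0(z+\alpha\xi)$ and $F_x(\xi)=D^2_xG(x,z+\alpha\xi)q$. Then $q\cdot(H_\alpha-H_0)(x)=\alpha^3T_{-\ii\nu}(F,F_x)$. Consequently
\begin{equation}\label{rem}
q\cdot R(x)=\alpha^3T_{-\ii\nu}\big(F-F(0),F_x\big)+\alpha^3T_{-\ii\nu}\big(F(0),F_x-F_x(0)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $s=-\ii\nu$. The field $\beta=\rot w_s\in L^2$ is divergence free. By \eqref{weak}, $\rot\beta=j+\rot m$, where $j=-s\,a_s1_B$ and $m=(1-\mu^{-1})(\rot a_s)1_B$. Hence $\beta=\rot\big(G*(j+\rot m)\big)$. At the point $\zeta=(x-z)/\alpha$ this gives
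\[
q\cdot\beta(\zeta)=\int_Bj\cdot\big(\nabla_\xi G(\zeta,\xi)\times q\big)+\int_Bm\cdot D^2G(\zeta,\xi)q .
\]
The field $\nabla_\xi G\times q$ is a vector potential of $D^2G(\zeta,\xi)q=\alpha^3F_x(\xi)$. So the right side is $\alpha^3T_s(F,F_x)$, while $\beta(\zeta)=(H_\alpha-H_0)(x)$. Subtracting $\alpha^3T_s(F(0),F_x(0))=q\cdot D_x^2G(x,z)\cM H_0(z)$ gives \eqref{rem}.
\end{proof}

\subsection{Asymptotic Formulas}

We now prove the main results. They involve the quantity
\[
\Theta(x)=\frac{\varrho}{|x-z|^3}\left(\frac{|H_0(z)|}{|x-z|}+\|DH_0\|_{L^\infty(U_\alpha)}\right),
\]
which is $O(\alpha)$ for a fixed source and receiver.

\begin{thm}\label{T1}
Let $B\in\cS(\Lambda;b,h)$. There is a constant $C$, depending only on $\Lambda$, such that for all $\mu>0$, $\nu>0$ and $|x-z|\ge4\varrho$,
\begin{equation}\label{main}
\big|H_\alpha(x)-H_0(x)-D^2_xG(x,z)\cM H_0(z)\big|\le C\,\|\cM\|\,\Theta(x).
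\end{equation}
With $\cN$ given by \eqref{PQ} and \eqref{defN}, we have
\begin{equation}\label{law}
C^{-1}\alpha^3\cN\le\|\cM\|\le C\alpha^3\cN .
\end{equation}
In particular, one absolute constant serves for all convex inclusions. Moreover, $\cM$ is invertible and $\|\cM\|\,\|\cM^{-1}\|\le C(\Lambda,h)$.
\end{thm}

\begin{proof}
Estimate \eqref{law} and the last assertion follow from Proposition \ref{P1}. We have $z+\alpha U\subset U_\alpha$, and $|x-y|\ge|x-z|/4$ for $y\in U_\alpha$. So for $|q|=1$ the fields of Lemma \ref{L5} satisfy
\[
\|F-F(0)\|\lesssim\varrho\|DH_0\|_{L^\infty(U_\alpha)},\qquad\|F_x\|\lesssim|x-z|^{-3},\qquad\|F_x-F_x(0)\|\lesssim\varrho|x-z|^{-4}.
\]
By \eqref{rem} and \eqref{size}, $|R(x)|\lesssim\alpha^3\cN\Theta(x)\lesssim\|\cM\|\Theta(x)$.
\end{proof}

Since $\cN\le2$, the theorem contains the bound $R=O(\alpha^4)$ of \eqref{formula}. For a fixed shape it also bounds the error by the value of the dipole term at each point. Indeed, $|D_x^2G(x,z)e|\ge|e|/(4\pi|x-z|^3)$ for every vector $e$. So, if $H_0(z)\ne0$,
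\[
\frac{|R(x)|}{|D^2_xG(x,z)\cM H_0(z)|}\le C(\Lambda,h)\,\varrho\left(\frac1{|x-z|}+\frac{\|DH_0\|_{L^\infty(U_\alpha)}}{|H_0(z)|}\right).
\]

\begin{thm}\label{T2}
Let $B$ be a bounded Lipschitz open set. There is a constant $C$, depending only on $B$, such that the following holds for all $\mu\ge1/2$ and $\nu>0$. Every eigenvalue of $\im\cM$ lies between $C^{-1}\alpha^3\kappa$ and $C\alpha^3\kappa$, where
\[
\kappa=\min\big\{\nu,\ \sqrt{\nu/\mu},\ \sqrt{\mu/\nu}\big\}.
\]
If $H_0$ is real and $|x-z|\ge4\varrho$, then
\begin{equation}\label{mainim}
\big|\im H_\alpha(x)-D^2_xG(x,z)(\im\cM)H_0(z)\big|\le C\,\|\im\cM\|\,\Theta(x).
\end{equation}
\end{thm}

\begin{proof}
On real incident fields, $\im T_{-\ii\nu}$ is a real symmetric bilinear form. By Lemma \ref{L1}, its quadratic form is comparable to $L_\nu$. Lemma \ref{L4} then gives the eigenvalue bounds, and also $|\im T_{-\ii\nu}(F,F')|\lesssim\kappa\|F\|\,\|F'\|$ for real $F,F'$. Take imaginary parts in \eqref{rem} and argue as for Theorem \ref{T1}.
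\end{proof}

\section{Localization}

Fix magnetic dipoles of real moment $p$ at points $s_m\ne z$, and receivers with real direction $q$ at points $r_n\ne z$. The MUSIC method of \cite{ACCGV} uses the response matrix $\mathbf A_0$ with entries $\im(q\cdot H_\alpha^{(m)}(r_n))$. Let $\mathbf U$ and $\mathbf V$ be the matrices with rows $(D^2G(r_n,z)q)^T$ and $(D^2G(z,s_m)p)^T$. Assume that both have rank three, and that $\mathbf A_0$ has at least four rows and columns. The method needs a gap after the third singular value of $\mathbf A_0$. This gap turns out to be uniform in the material and the frequency.

\begin{prop}
Let $B$ be Lipschitz. There are $\alpha_0$ and $C$, depending only on $B$, $z$ and the sensors, such that for all $\alpha\le\alpha_0$, $\mu\ge1/2$ and $\nu>0$,
\[
\sigma_4(\mathbf A_0)\le C\alpha\,\sigma_3(\mathbf A_0),\qquad\|(\mathbf I-\mathbf P)\mathbf U\|\le C\alpha .
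\]
Here $\sigma_j$ is the $j$th singular value, and $\mathbf P$ is the orthogonal projection onto the span of the first three left singular vectors of $\mathbf A_0$.
\end{prop}

\begin{proof}
By Theorem \ref{T2}, $\mathbf A_0=\mathbf U(\im\cM)\mathbf V^T+\mathbf E$ with $\|\mathbf E\|\lesssim\alpha^4\kappa$. The first term has rank three, and its third singular value is at least $c\alpha^3\kappa$. Adding $\mathbf E$ moves each singular value by at most $\|\mathbf E\|$, which proves the first bound. Next,
\[
\|(\mathbf I-\mathbf P)\mathbf U(\im\cM)\mathbf V^T\|\le\sigma_4(\mathbf A_0)+\|\mathbf E\|\le2\|\mathbf E\| .
\]
The matrix $(\im\cM)\mathbf V^T$ has a right inverse of norm at most $C/(\alpha^3\kappa)$, and the second bound follows.
\end{proof}

\section{Counterexamples}

One might hope that \eqref{main} holds for all shapes, at least with a constant that depends on the shape. We show that it does not.

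All sets in this section lie in $\{|\xi|<3\}$. We take $\alpha=1$, identify $B$ with the inclusion, and let $z$ be any of its points. Let
\[
F_*=\nabla(\xi_1^2+\xi_2^2-2\xi_3^2).
\]
On $\{|\xi|<40\}$ this is the field $H_0$ of a real source $J_0=\rot\rot(\zeta A)$, where $\zeta$ is a cutoff. Inside the sphere $|x|=30$ it is also a superposition of real dipole fields placed on that sphere. Indeed, the double layer potential of a spherical harmonic is, in the interior, a nonzero multiple of the corresponding solid harmonic. By Lemma \ref{L5}, estimate \eqref{main} with constant $C$ therefore implies
\[
|T_{-\ii\nu}[F_*]|\lesssim(1+C)\|\cM\| .
\]
Likewise, \eqref{mainim} implies $\im T_{-\ii\nu}[F_*]\lesssim(1+C)\|\im\cM\|$. It suffices to violate these two inequalities.

\subsection{Thin Loops}

\begin{prop}
Let $\mu=1$. There is a smooth simple closed curve $\Gamma$ on the sphere $|\xi|=2$ whose $\varepsilon$-neighborhoods $\Gamma_\varepsilon$ have the following properties for small $\varepsilon$.
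\begin{enumerate}
\item[{\rm a)}] For $B=\Gamma_\varepsilon$ and $\nu=1$, the constant in \eqref{main} is at least $c\varepsilon^{-2}$.
\item[{\rm b)}] For $B=\Gamma_\varepsilon\cup\{|\xi|<1\}$ and $\nu=\varepsilon^{-3/2}$, the constant in \eqref{mainim} is at least $c\varepsilon^{-1/4}$.
\end{enumerate}
\end{prop}

The tori in a) satisfy \eqref{G2} and the second inclusion in \eqref{G1}, with $b=h=1$ and fixed $\Lambda$. So the inscribed plate cannot be dispensed with. The sets in b), dilated by $2$, lie in one class $\cS(\Lambda;1,1)$. So the constant in Theorem \ref{T2} cannot depend on $\Lambda$ alone.

\begin{proof}
Consider smooth topological discs $\mathcal D\subset\{|\xi|=2,\ |\xi_3|<1\}$ that are symmetric in $\xi_2$ and in $\xi_3$. The integral $\int_{\mathcal D}\xi_1$ is positive for a small disc around $(2,0,0)$. It is negative for a dumbbell with two heads in $\{\xi_1<0\}$ joined by a very thin handle through $(2,0,0)$. Deforming one into the other, we find $\mathcal D$ with $\int_{\mathcal D}\xi=0$. Let $\Gamma=\partial\mathcal D$. Constant fields have zero flux through $\Gamma$. The flux of $F_*$ is nonzero, since $F_*\cdot\xi>0$ on $\mathcal D$.

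Let $F$ be a constant unit field ($l=1$) or $F_*$ ($l=2$), and take $A=F\times\xi/(l+1)$. In case a) put $v^0=0$ and $\rho_\tau=0$. In case b) put $v^0=-\min(1,|\xi|^{-2l-1})A$ and $\rho_\tau=\tau^{-1/2}$. In the latter case $\rot v^0$ is a gradient outside the unit ball, so $v^0$ is the minimizer $v^\infty$ for that ball. Let $I^0=\int|\rot v^0|^2$. When $\mu=1$, enlarging $B$ increases $I$ and hence decreases $T_\tau$. Using \eqref{pec} for the ball in case b), we obtain in both cases
\begin{equation}\label{tube}
T_\tau[F]+I^0\le C\rho_\tau\qquad(\tau\ge1).
\end{equation}

On $\Gamma$ the field $A+v^0$ is a nonzero constant multiple of $A$. For $l=1$ its circulation therefore vanishes. So there is a smooth $\chi$, supported in a fixed small neighborhood of $\Gamma$, with $\nabla\chi=A+v^0$ on $\Gamma$. Then $I(v^0-\nabla\chi)\le I^0+C\tau\varepsilon^4$, and hence $T_\tau[F]+I^0\ge-C\tau\varepsilon^4$. By \eqref{tube} and Lemma \ref{L1},
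\[
\|\cM\|\lesssim\varepsilon^4\ \text{ in case a)},\qquad\|\im\cM\|\lesssim\nu\varepsilon^4+\nu^{-1/2}\lesssim\varepsilon^{3/4}\ \text{ in case b)}.
\]

For $F=F_*$, \eqref{id1} and \eqref{tube} give $\int_{\RR^3}|\rot(w_\nu-v^0)|^2\lesssim\nu\varepsilon^2+\rho_\nu\lesssim\varepsilon^{1/2}$. Let $j$ be the unit line current on $\Gamma$, mollified at scale $\varepsilon$ so that it is supported in $\Gamma_\varepsilon$. Then $|j|\lesssim\varepsilon^{-2}$ and $\|j\|_{L^2}\lesssim1/\varepsilon$. Its Biot--Savart field $p$ is admissible, and $\int|p|^2=\int j\cdot(G*j)\lesssim\log(1/\varepsilon)$. Therefore
\[
\int_Bj\cdot a_\nu=\int_Bj\cdot(A+v^0)+\int_{\RR^3}p\cdot\rot(w_\nu-v^0)
\]
tends to the nonzero circulation of $A+v^0$ as $\varepsilon\to0$. Hence $\|a_\nu\|_{L^2(B)}\gtrsim\varepsilon$, and Lemma \ref{L1} gives $\im T_{-\ii\nu}[F_*]\gtrsim\nu\varepsilon^2$. This is $\varepsilon^2$ in case a) and $\varepsilon^{1/2}$ in case b).
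\end{proof}

\subsection{A Rough Inclusion}

A perfect conductor with a suitable magnetic coating leaves uniform fields undisturbed. This is the principle of the magnetic cloak of G\"om\"ory et al.\ \cite{Gomory}. We imitate it at infinitely many scales, using a single material.

\begin{prop}
There is one bounded open set $B$, satisfying \eqref{G1} with $b=h=1$ and $\Lambda=3$, for which no constant $C$ makes \eqref{main} valid for all $\mu>1$ and $\nu>0$.
\end{prop}

\begin{proof}
\emph{The coated ball.} Write $r=|\xi|$. Let $2<r_1<r_2<r_3<3$, and put
\[
k=r_2/r_3,\qquad\mu=\frac{1+k^3/2}{1-k^3},\qquad V=\{r_2<r<r_3\}.
\]
Let $u=r^lY$ and $F=\nabla u$, where $Y$ is a real spherical harmonic of degree $l\in\{1,2\}$ with unit $L^2$ norm. Let $\phi$ be the magnetostatic potential in $\{r>r_2\}$ with incident part $u$, permeability $\mu$ in $V$, and $\partial_r\phi=0$ at $r=r_2$. Separation of variables gives $\phi=u+c_lr^{-l-1}Y$ for $r>r_3$, where
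\[
c_l=r_3^{2l+1}\frac{l-\lambda_l}{\lambda_l+l+1},\qquad\lambda_l=\frac{\mu l\,(1-k^{2l+1})}{1+lk^{2l+1}/(l+1)} .
\]
Thus $c_1=0$. As $k\to1$ we have $\lambda_2\to3$, so $|c_2|\ge1$ for $k$ close to $1$.

Let $\beta$ equal $0$ for $r<r_2$, $\mu\nabla\phi$ in $V$, and $\nabla\phi$ for $r>r_3$. This field has a potential $a^*=g(r)\nabla Y\times\xi$, where $g$ is continuous, piecewise smooth, and zero for $r\le r_2$. With $A=F\times\xi/(l+1)$, the field $v=a^*-A$ lies in $X$. Green's formula, with normal derivatives taken from outside, gives
\[
I^*:=\int_{\RR^3}|\rot v|^2+(\mu^{-1}-1)\int_V|\beta|^2=\int_{r=r_3}(\phi\,\partial_ru-u\,\partial_r\phi)=(2l+1)c_l .
\]

\emph{Imitation by one material.} Let $B'$ be the union of an arbitrary open subset of $\{r<r_1\}$, the shell $\{r_1<r<r_2\}$, and a set $V'$. Here $V'$ is a finite union of open cubes of side $\varepsilon$ whose closures are disjoint and lie in $V$. Choose $\chi\in C_c^\infty(V)$ to be affine on each cube, with $\nabla\chi=a^*$ at its center. Then
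\[
|I(v-\nabla\chi)-I^*|\le C(|V\setminus V'|+\tau\varepsilon^2).
\]
Here and in the next estimate, $C$ depends only on the radii. Continue $\phi$ harmonically across $r=r_2$. For large $\tau$, let $\zeta(r)$ increase linearly from $0$ at $r_2-\tau^{-1/2}$ to $1$ at $r_2$, and be constant on either side. The field $p=\zeta\nabla\phi-F$ is admissible, and \eqref{id2} gives
\[
0\le I(v-\nabla\chi)+J(p)\le C(\tau^{-1/2}+|V\setminus V'|+\tau\varepsilon^2).
\]
Given $n$, choose first $\nu$ large, and then cubes that are small and nearly fill $V$. We can arrange that $-I(v-\nabla\chi)$ and $J(p)$ both lie within $1/n$ of $-I^*$, for $\tau\in\{\nu,2\nu\}$ and all $Y$.

The same test fields remain admissible if we add to $B'$ any open subset of $\{r_3<r<r_4\}$. For $r_4$ close enough to $r_3$, this changes $I$ and $J$ by at most $1/n$. By Lemma \ref{L2}, every such enlarged set satisfies
\begin{equation}\label{stage}
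|T_\tau[F]+(2l+1)c_l|\le2/n\qquad(\tau=\nu,2\nu).
\end{equation}

\emph{Iteration.} Start from the ball of radius $2$. At stage $n$, add a shell and cubes as above, with $k$ close to $1$ and with parameters $(\mu_n,\nu_n)$. Take the four new radii in the interval $(r_3,r_4)$ of the previous stage, or in $(2,3)$ if $n=1$. The union $B$ of all stages satisfies \eqref{stage} at $(\mu_n,\nu_n)$ for every $n$. At these parameters, Lemma \ref{L1} gives $\|\cM\|\lesssim1/n$ and $|T_{-\ii\nu_n}[F_*]|\gtrsim1$, with absolute constants.
\end{proof}

\section{Concluding Remarks}

For the shapes of Definition \ref{class}, the error of the polarization tensor formula, relative to $\|\cM\|$, is controlled by the ratio of the size of the target to the length scales of the measurement. This holds at every frequency and for every positive conductivity and permeability. The results concern the eddy current model itself, and they do not estimate the error made by neglecting displacement currents.

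Theorem \ref{T2} is less general than Theorem \ref{T1}. It assumes $\mu\ge1/2$, which covers ferromagnetic, paramagnetic and ordinary diamagnetic metals, and its constant depends on the shape. Section 5 shows that this dependence cannot be removed on the classes $\cS(\Lambda;b,h)$. We have not determined whether it can be removed for convex inclusions.

\end{document}
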